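# Long Range Scattering and Modified Wave Operators for the Cubic Schrödinger Equation with a Periodic Potential

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct modified wave operators for the cubic Schrödinger equation on the line with an arbitrary bounded periodic potential, and we determine the large time behaviour of the solutions in their range. There is no restriction on the size of the data or on the sign of the nonlinearity, and no genericity assumption on the potential. The asymptotic state may occupy any finite number of bands. Its Bloch transform is required to have finite smoothness and to vanish to finite order at finitely many points, which do not depend on its size. The proof rests on two facts. The branches of the Bloch dispersion relation, as functions of the group velocity, are linearly independent for every periodic potential. The flow linearized at an asymptotic wave of any size grows more slowly than any power of time.

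AMS Classification: Primary 35P25. Secondary 35Q55, 35B40, 34L25.

Key words: Long range scattering, modified wave operators, periodic potential, Bloch waves.

## 1. Introduction

We study the large time behaviour of solutions of
$$i\partial_tu=Hu+\lambda(x)|u|^2u,\qquad H=-\partial_x^2+V(x),\qquad x\in\mathbb R, \tag{1.1}$$
where $V$ and $\lambda$ are real, bounded and of period 1. This is the Gross–Pitaevskii equation in an optical lattice, and a standard model for nonlinear waves in periodic media.

For every initial value in $L^2$, equation (1.1) has a unique solution in $C(\mathbb R,L^2)\cap L^4_{loc}(\mathbb R,L^\infty)$. The $L^2$ norm is conserved, and it controls the $L^4L^\infty$ norm on every unit time interval. This is Tsutsumi's theorem [21], whose proof is unaffected by bounded coefficients. The word solution refers to that class.

A dispersing wave has $|u|^2$ of order $t^{-1}$, so the nonlinearity is of long range type, and the free evolution must be corrected by a logarithmic phase. For $V=0$ and constant $\lambda$, modified wave operators were constructed for small data by Ozawa [18], and the asymptotics of small solutions were found by Hayashi and Naumkin [12]. For large asymptotic states we refer to Lindblad and Soffer [16], Kawamoto and Mizutani [15], and the recent paper of Shen and Wu [20]. Small solutions in the presence of a decaying potential are treated in [3], [8].

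Much less is known for periodic $V$. The linear dispersive estimate has the rate $t^{-1/3}$, because the band functions have inflection points [4]. Cuccagna and Visciglia [5] proved small data scattering for the nonlinearity $|u|^{p-1}u$ with $p\ge7$. Two-scale expansions describe interacting Bloch waves on finite intervals of a slow time [2], [9], under non-resonance hypotheses when several waves are present. We know of no construction of wave operators for the cubic equation with a nonconstant periodic potential, even for small data.

We give such a construction for every $V$ and $\lambda$, on a dense set of asymptotic states of arbitrary size. Two difficulties arise.

1. Many Bloch waves, in general infinitely many, travel with a given velocity, and they could resonate on whole intervals of velocities. We show by a monodromy argument that this never happens.
2. The linearized equation has coefficients of size $C/t$ with $C$ large, so that Gronwall's inequality loses a large power of $t$. We reduce that loss to $t^\nu$ for any $\nu>0$.

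Several known devices enter the second step. Separating amplitude from phase and splitting at a time dependent frequency were used by Ginibre and Velo to remove size restrictions for the Hartree equation and the Maxwell–Schrödinger system [10], [11]. The threshold frequency $t^{1/2}$ and the slow growth of low frequencies appear in the work of Banica and Vega [1] on the case $V=0$. We extract amplitudes by testing against wave packets, as in Ifrim and Tataru [14], and we classify interactions by the space-time resonances of Germain, Masmoudi and Shatah [7]. The approximate solutions are two-scale expansions as in [2], [9].

Our result concerns the Cauchy problem at infinity only. We do not prove asymptotic completeness, and we do not treat states whose Bloch transform fails to vanish at an inflection point.

Section 2 describes the construction. Section 3 treats the resonances, Section 4 contains preliminary estimates, and Section 5 deals with the linearized equation. The final result is Proposition 6.1.

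We write $\langle f,g\rangle=\int\bar fg$, $\|\cdot\|$ for the $L^2$ norm, and $\mathbb T=\mathbb R/\mathbb Z$. Constants $C$ may depend on $V$, $\lambda$ and the asymptotic state. Adding a constant to $V$, we assume $H\ge1$. In all estimates $t\ge3$.

## 2. Heuristics and formal computations

We first recall Floquet theory [6], [17], [19]. Let $\Delta(E)$ be the trace of the monodromy matrix of $H-E$, and let $H_k=(-i\partial_y+k)^2+V(y)$ act in $L^2(\mathbb T)$. Then $E$ is an eigenvalue of $H_k$ if and only if $(k,E)$ belongs to
$$\Sigma=\{(k,E)\in(\mathbb R/2\pi\mathbb Z)\times\mathbb R:\ \Delta(E)=2\cos k\}. \tag{2.1}$$
The eigenvalue is simple if $\Delta'(E)\neq0$, and double otherwise. The set $\Sigma$ is a locally finite union of analytic arcs $E=E(k)$, which carry analytic normalized eigenfunctions. The slope $v=\dot E(k)$ is the group velocity. By (2.1),
$$v\,\Delta'(E)=-2\sin k,\qquad v^2=h(E),\qquad h=\frac{4-\Delta^2}{\Delta'^2}. \tag{2.2}$$
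The function $h$ is meromorphic and nonconstant (see (3.1)), so $v$ is not constant on any arc.

Remove from $\Sigma$ its double points and its inflection points. We call the connected components of the remainder *branches*. Each branch lies in one band, and finitely many branches meet any bounded range of energies. A branch $j$ is parametrized by its velocity,
$$p_j(v)=(k_j(v),E_j(v)),\qquad v\in I_j,$$
where $I_j$ is a bounded open interval and $k_j$ is lifted to $\mathbb R$. Let $\chi_j(v,\cdot)$ be the eigenfunction and put $\phi_j=vk_j-E_j$. Then
$$E_j'=vk_j',\qquad k_j'\ne0,\qquad \phi_j'=k_j. \tag{2.3}$$
Near an end point $v_0$ of $I_j$, the functions $k_j,E_j,\chi_j$ are convergent power series in a fractional power of $|v-v_0|$. In particular they are bounded.

For $a\in L^2(I_j)$, extended by zero, define
$$G_ja=\frac{e^{i(\pi/4)\,\mathrm{sgn}\,k_j'}}{\sqrt{2\pi}}\int_{I_j}e^{ik_j(v)x}\chi_j(v,x)\,a(v)\,|k_j'(v)|^{1/2}\,dv, \tag{2.4}$$
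$$J_ja=t^{-1/2}e^{it\phi_j(x/t)}\chi_j(x/t,x)\,a(x/t). \tag{2.5}$$
The $G_j$ are isometries, $L^2(\mathbb R)$ is the orthogonal sum of their ranges, and $HG_ja=G_j(E_ja)$. The $J_j$ are bounded uniformly in $t$. Stationary phase gives $e^{-itH}G_ja\approx J_ja$ for large $t$.

Fix a finite set $\mathcal J$ of branches and an asymptotic state $u_+=\sum_{j\in\mathcal J}G_ja_j$. Substitute $\sum_jJ_jA_j(t)$ into (1.1). The cubic term produces the phases $\phi_j-\phi_l+\phi_m$. Keeping only those with $l\in\{j,m\}$, we find $it\partial_tA_j=\sum_lc_{jl}|A_l|^2A_j$, where
$$c_{jl}=(2-\delta_{jl})\gamma_{jl},\qquad \gamma_{jl}(v)=\int_{\mathbb T}\lambda\,|\chi_j(v,y)|^2|\chi_l(v,y)|^2\,dy.$$
This leads to the asymptotic wave
$$u_a=\sum_{j\in\mathcal J}J_jA_j,\qquad A_j=e^{-i\Theta_j\log t}a_j,\qquad \Theta_j=\sum_{l\in\mathcal J}c_{jl}|a_l|^2. \tag{2.6}$$

The other interactions must be non-resonant. We call a velocity $v$ *resonant* for $\mathcal J$ if one of the following holds for some branches $j,l,m\in\mathcal J$ defined at $v$.

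- **(R1)** $l\notin\{j,m\}$ and $p_j(v)-p_l(v)+p_m(v)\in\Sigma$.
- **(R2)** $p_j(v)+p_l(v)=p+\tilde p$ for two points of $\Sigma$ with group velocity $v$ and with $\{p,\tilde p\}\ne\{p_j(v),p_l(v)\}$.
- **(R3)** $k_j'(v)+k_l'(v)=0$.

Let $Z$ consist of the resonant velocities and the end points of the $I_j$, $j\in\mathcal J$. This set depends only on $V$ and $\mathcal J$, and we shall see that it is finite. Put $\varrho(v)=\min(1,\mathrm{dist}(v,Z))$. Our assumption on the asymptotic state is
$$a_j\in C^4(I_j\setminus Z),\qquad \sup\,\varrho^{-q}|\partial_v^na_j|<\infty\quad(0\le n\le4), \tag{2.7}$$
where $q$ is an integer depending only on $V$ and $\mathcal J$. It holds if the Bloch transform of $u_+$ is smooth enough in $k$ and vanishes to a fixed finite order at finitely many points.

The difference $f=u-u_a$ is governed by the real linear operator
$$Lf=(i\partial_t-H)f-\lambda(2|u_a|^2f+u_a^2\bar f). \tag{2.8}$$
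For $f=\sum_jJ_j(e^{-i\Theta_j\log t}B_j)$, the equation $Lf=0$ formally reduces to $t\partial_tB=-idXB-iMB$, where
$$X=-t^{-1}\partial_v^2,\qquad (dB)_j=d_jB_j,\qquad d_j=\frac1{2k_j'},$$
$$(\Pi B)_j=\mathrm{Re}(\bar a_jB_j),\qquad (MB)_j=2a_j\sum_lc_{jl}(\Pi B)_l. \tag{2.9}$$
The operator $M$ is large. However $\Pi(iM)=0$: variations of the moduli drive the phases, but not conversely. Frequencies below $t^{1/2}$ therefore grow only logarithmically. At higher frequencies, the term $u_a^2\bar f$, which alone changes $\|f\|$, oscillates unless (R2) or (R3) holds. We shall separate the two regimes by the smoothing operator $e^{-\mu X}$.

The outcome is as follows. The precise statement is Proposition 6.1.

**Proposition 2.1.** *Let $u_+$ satisfy (2.7). Then (1.1) has a unique solution $u$ such that $\|u(t)-u_a(t)\|=O(t^{-\alpha})$ for some $\alpha>1/2$. The states $u_+$ covered by this statement are dense in $L^2$ and are stable under multiplication by arbitrary constants.*

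The finiteness of $Z$ is proved in Proposition 3.2. The formal computations above are justified in Lemma 4.1. The two frequency regimes are handled in Lemmas 5.1 and 5.2, and they are combined in Proposition 5.1.

## 3. Resonances of the Bloch dispersion relation

We use the following classical facts [6], [17]. The function $\Delta$ is entire. The zeros of $\Delta^2-4$ are real,
$$\beta_0<\beta_1\le\beta_2<\beta_3\le\beta_4<\cdots,$$
and $|\Delta|>2$ on $(-\infty,\beta_0)$ and in the gaps $(\beta_{2n-1},\beta_{2n})$. The derivative $\Delta'$ has one simple zero in each interval $[\beta_{2n-1},\beta_{2n}]$, interior if the gap is open, and no other zero. Finally
$$\Delta(z^2)=2\cos z+O(|z|^{-1}e^{|\mathrm{Im}\,z|}).$$
By Cauchy's estimate, this relation may be differentiated in $z$. On the circles $\Gamma_n=\{|E|=\pi^2(n+\frac12)^2\}$ we have $|\sin z|\ge ce^{|\mathrm{Im}\,z|}$, and therefore
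$$h(E)=4E\,(1+o(1))\quad\text{uniformly on }\Gamma_n\text{ as }n\to\infty. \tag{3.1}$$
The poles of $h$ are double, with one in each open gap. At a closed gap the singularity is removable.

**Lemma 3.1.** *Let $s>0$. All solutions of $h(E)=-s$ are real and simple. One lies in $(-\infty,\beta_0)$. The others lie in the open gaps, one on each side of each pole.*

**Proof.** Take $n$ large. By (3.1), $\Gamma_n$ meets no gap and $h+s$ has winding number 1 along it. If $\Gamma_n$ encloses $g$ open gaps, it therefore encloses $2g+1$ zeros of $h+s$, counted with multiplicity.

The function $h$ vanishes at $\beta_0$ and at the edges of the open gaps. It tends to $-\infty$ at each pole, and it is less than $-s$ at the negative real point of $\Gamma_n$. This produces $2g+1$ distinct real zeros, located as stated. ∎

**Proposition 3.1.** *Let $j_1,\dots,j_n$ be distinct branches defined on a common open interval. Then the functions $1,E_{j_1},\dots,E_{j_n}$ are linearly independent on that interval.*

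**Proof.** Suppose that $\sum_i\alpha_iE_{j_i}$ is constant and that $\alpha_1\ne0$. The set $\mathcal C$ of critical values of $h$ is countable. Choose $v_0\neq0$ in the interval with $v_0^2\notin\mathcal C$. By (2.2), the $E_{j_i}$, as functions of $v^2$ near $v_0^2$, are local inverses of $h$. Their values at $v_0$ are distinct, because $v_0$ and $E$ determine $\cos k$ and $\sin k$.

The complement of a countable set in $\mathbb C$ is path connected. So there is a path $\sigma$ from $E_{j_1}(v_0)$ to a point of $(-\infty,\beta_0)$ which avoids $h^{-1}(\mathcal C)$ and the poles of $h$. The end point is admissible by Lemma 3.1.

Continue all the local inverses along $h\circ\sigma$. By (3.1), their values cannot cross $\Gamma_m$ when $m$ is large. They thus stay in a compact set, and since $h\circ\sigma$ contains no critical value, the continuation exists along the whole path. The inverses remain distinct and the linear relation persists.

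At the end of the path we are above a negative number, and the first inverse takes its value in $(-\infty,\beta_0)$. By Lemma 3.1 all the others take their values in gaps. Now continue along the negative axis to $-\infty$, which is possible by the same lemma. The first inverse tends to $-\infty$, since $h$ has no pole in $(-\infty,\beta_0]$. Each of the others stays in its own gap and is bounded. This contradicts the relation. ∎

**Proposition 3.2.** *For every $V$ and every finite set $\mathcal J$ of branches, the set $Z$ is finite.*

**Proof.** Each function considered below is analytic on a bounded interval and has convergent fractional power expansions at the end points. It therefore has finitely many zeros unless it vanishes identically.

For (R1), put $\kappa=k_j-k_l+k_m$ and $\omega=E_j-E_l+E_m$, and suppose that $\Delta(\omega)-2\cos\kappa\equiv0$. By Proposition 3.1, $\omega$ is not constant. Since $\omega'=v\kappa'$, on some subinterval $(\kappa,\omega)$ is a curve of simple points of $\Sigma$ with slope $v$ and with $\kappa'\neq0$. It is therefore part of a branch $n$, and $E_j-E_l+E_m=E_n$. As $l\notin\{j,m\}$, this contradicts Proposition 3.1.

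In (R2), the energies of $p$ and $\tilde p$ are bounded. Discard the finitely many velocities of double points and inflection points in that energy range. Then $v$ is a zero of one of finitely many functions $E_n+E_{\tilde n}-E_j-E_l$ with $\{n,\tilde n\}\ne\{j,l\}$. None of them vanishes identically, by Proposition 3.1.

Finally, $k_j'+k_l'\equiv0$ would make $E_j+E_l$ constant. ∎

**Remark 3.1.** If $\mathcal J$ consists of the branch through the bottom of the spectrum, no velocity is resonant. Indeed $p_j(v)$ is then the unique point of lowest energy with velocity $v$, which excludes (R2), while (R1) and (R3) cannot occur for a single branch.

## 4. Notation and preliminary estimates

Let $\phi(v)$ be a phase, and put
$$\kappa=\phi',\qquad\omega=v\kappa-\phi,\qquad P=2(-i\partial_y+\kappa)-v.$$
For $U(t,v,y)$ periodic in $y$, write $[U]_\phi=t^{-1/2}e^{it\phi(x/t)}U(t,x/t,x)$. The chain rule gives
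$$(i\partial_t-H)[U]_\phi=\Big[(\omega-H_\kappa)U+\frac it\big(t\partial_t+P\partial_v+\kappa'-\tfrac12\big)U+\frac1{t^2}\partial_v^2U\Big]_\phi. \tag{4.1}$$
The norm $\|[U]_\phi\|$ is at most the $L^2(dv)$ norm of $\sup_y|U|$.

Call a function of $v\notin Z$ *tempered* if it is smooth and each of its derivatives is $O(\varrho^{-n})$ for some $n$. The functions $k_j$, $1/k_j'$ and $\chi_j$ are tempered, the last one with values in $W^{2,\infty}(\mathbb T)$. So are the following operators from $L^\infty(\mathbb T)$ to $W^{2,\infty}(\mathbb T)$:

- the resolvent $(\omega-H_\kappa)^{-1}$, for $\phi=\phi_j-\phi_l+\phi_m$ with $l\notin\{j,m\}$;
- the reduced resolvent on the orthogonal complement of $\chi_j$, for $\phi=\phi_j$.

Indeed, the distance from $\omega$ to the relevant part of the spectrum of $H_\kappa$ is at least $c|\Delta(\omega)-2\cos\kappa|$ in the first case, and at least $c|\Delta'(E_j)|$ in the second. Both quantities are bounded below by a power of $\varrho$, by Section 3. This bounds the operators in $L^2$. The differential equation and the resolvent identity give the rest.

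Only finitely many tempered coefficients, differentiated finitely many times, occur in this section and in (2.6). We choose $q$ larger by 2 than all the corresponding exponents. Then $\Theta_j$ has four bounded derivatives. Moreover the functions $[U]_\phi$ below vanish together with their $x$ derivative on the lines $x/t\in Z$, so that (4.1) holds across these lines.

Put $|z|_n=\sum_{i\le n}\|\varrho^{-q}\partial_v^iz\|$. Let $N=N(t)$ be one of $1$, $\log t$, $t^{1/2}$. We say that $z(t,v)$ has *scale* $N$ if
$$|z|_n+|t\partial_tz|_n\le CN^n\qquad(0\le n\le4). \tag{4.2}$$
The amplitudes $A_j$ have scale $\log t$, and they satisfy the same bounds with the supremum norm in place of the $L^2$ norm.

We write $F\sim F'$ if $F-F'=(i\partial_t-H)w+r$, with $w\in C(H^2)\cap C^1(L^2)$ and
$$\|w\|\le Ct^{-1}N,\qquad\|r\|\le Ct^{-2}N. \tag{4.3}$$

**Lemma 4.1.** *Let $z$ and $b=b_1\bar b_2b_3$ have scale $N$. Then*
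$$(i\partial_t-H)J_jz\sim t^{-1}J_j(it\partial_tz-d_jXz), \tag{4.4}$$
$$\lambda\,J_jb_1\,\overline{J_lb_2}\,J_mb_3\sim\begin{cases}0&\text{if }l\notin\{j,m\},\\ t^{-1}J_j(\gamma_{jl}b)&\text{if }l=m,\end{cases} \tag{4.5}$$
*and symmetrically if $l=j$. The terms $w$ and $r$ depend linearly on $z$ or on $b$. If (4.2) holds in the supremum norm, then also $\|w\|_\infty\le Ct^{-3/2}N$.*

**Proof.** Let $F(v,y)$ be tempered. Suppose that $\phi=\phi_j-\phi_l+\phi_m$ with $l\notin\{j,m\}$, or that $\phi=\phi_j$ and $F\perp\chi_j$ in $L^2(\mathbb T)$. Put $w=t^{-1}[b\,(\omega-H_\kappa)^{-1}F]_\phi$. By (4.1),
$$\big\|(i\partial_t-H)w-t^{-1}[bF]_\phi\big\|\le Ct^{-2}\big(|b|_1+|t\partial_tb|_0\big)+Ct^{-3}|b|_2. \tag{4.6}$$
Hence $t^{-1}[bF]_\phi\sim0$ if $b$ has scale $N$. The same holds for $b=Xz$, because $N^2\le t$.

The left side of (4.5) equals $t^{-1}[b\lambda\chi_j\bar\chi_l\chi_m]_\phi$. For $l=m$, the component of $\lambda|\chi_l|^2\chi_j$ along $\chi_j$ is $\gamma_{jl}\chi_j$. This proves (4.5).

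For (4.4), take $\phi=\phi_j$ and drop the index. Differentiating $(\omega-H_\kappa)\chi=0$ in $v$ gives
$$(\omega-H_\kappa)\partial_v\chi=\kappa'P\chi.$$
It follows that $\langle\chi,P\chi\rangle=0$ and that $\langle\chi,P\partial_v\chi\rangle$ is real. Differentiating the first of these relations, we obtain
$$\langle\chi,P\partial_v\chi\rangle=\tfrac12-\kappa'. \tag{4.7}$$

Apply (4.1) to $U=z\chi-it^{-1}(\partial_vz)\,\partial_v\chi/\kappa'$. The terms in $t^{-1}(\partial_vz)P\chi$ cancel, and we find
$$(i\partial_t-H)[U]_\phi=t^{-1}\big[it(\partial_tz)\chi+zF_0-(Xz)F_1\big]_\phi+r_1,$$
where
$$F_0=iP\partial_v\chi+i(\kappa'-\tfrac12)\chi,\qquad F_1=\chi+P\partial_v\chi/\kappa',$$
$$\|r_1\|\le Ct^{-2}(|z|_1+|t\partial_tz|_1)+Ct^{-3}|z|_3\le Ct^{-2}N.$$
By (4.7), $F_0$ and $F_1-d\chi$ are orthogonal to $\chi$, so their contributions are removed by (4.6). Since $\|[U]_\phi-Jz\|\le Ct^{-1}N$, this proves (4.4). The last assertions follow from the explicit form of $w$. ∎

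**Lemma 4.2.** *(1) If $z$ is independent of $t$, then $\|e^{itH}J_jz-G_jz\|\le Ct^{-1}|z|_4$.*

*(2) Let $\zeta\in C_c^\infty(I_j)$ be equal to 1 near a compact set, and let $\varphi\in H^1$ be supported in that set. For each $t$ there is a function $\psi$, supported in a fixed compact subset of $I_j$, such that*
$$\|\psi\|\le C\|\varphi\|,\qquad\|\psi\|_{H^1}\le C\|\varphi\|_{H^1},\qquad\|e^{-itH}G_j\varphi-J_j(\zeta\psi)\|\le Ct^{-1}\|\varphi\|_{H^1}.$$

**Proof.** *Part (1).* By (4.4) with $N=1$, we have $\|(i\partial_t-H)(J_jz-w)\|\le Ct^{-2}|z|_4$ and $\|w\|\le Ct^{-1}|z|_4$. Hence $e^{itH}J_jz$ converges at the stated rate. For $z\in C_c^\infty(I_j)$, stationary phase identifies the limit as $G_jz$. The general case follows by density, since $J_j$ is uniformly bounded.

*Part (2).* Using $k$ as the variable, write
$$e^{-itH}G_j\varphi=\int e^{i(kx-tE(k))}\chi(k,x)F(k)\,dk,$$
where the $L^2$ and $H^1$ norms of $F$ are comparable to those of $\varphi$. An operator $F\mapsto\int e^{i(kx-tE(k))}p(x,k)F(k)\,dk$, on a bounded range of $k$, is bounded in $L^2$ when $p$ and $\partial_kp$ are bounded. This follows from Plancherel's theorem on writing $p$ as the integral of $\partial_kp$.

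With $v=x/t$, we have
$$\chi(k,x)=\zeta(v)\chi_j(v,x)+(v-\dot E(k))\,p(v,k,x),$$
where $p$ and its $k$ derivatives are bounded for $k$ near the support of $F$. One integration by parts in $k$ bounds the contribution of the second term by $Ct^{-1}\|F\|_{H^1}$. The first term gives $J_j(\zeta\psi)$, with
$$\psi(v)=\tilde\zeta(v)\,t^{1/2}e^{-it\phi_j(v)}\int e^{it(kv-E(k))}F(k)\,dk,$$
where $\tilde\zeta\in C_c^\infty(I_j)$ equals 1 on the support of $\zeta$. Plancherel's theorem gives the bound on $\|\psi\|$.

Differentiating the phases in $v$ produces the factor $it(k-k_j(v))$, which is a smooth multiple of $t(v-\dot E(k))$. The same integration by parts gives the $H^1$ bound. ∎

## 5. Cauchy problem for the linearized equation

Since $|u_a|\le Ct^{-1/2}$, the equation $Lf=0$ has a real linear propagator $W(t,s)$ in $L^2$. Its norm is bounded for $1/2\le t/s\le2$. The aim of this section is the following estimate.

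**Proposition 5.1.** *For every $\nu>0$ there is $C_\nu$ such that $\|W(t,s)\|\le C_\nu(s/t)^\nu$ for $3\le t\le s$.*

Let $\zeta\in C_c^\infty(\mathbb R\setminus Z)$ be real, and let $\zeta_j$ be its restriction to $I_j$. We replace $d_j$ by a function in $C_c^\infty(\mathbb R)$ which agrees with it on the support of $\zeta_j$. To $f\in L^2$ we associate
$$B_j=\zeta_j\,e^{i\Theta_j\log t}J_j^*f,\qquad Y=SB,\qquad S=e^{-\mu X}, \tag{5.1}$$
with $\mu>0$ to be chosen. For $K\ge1$, we put
$$Q(Y)=\|Y\|^2+K^2\|\Pi Y\|^2,$$
and we denote by $Q(\cdot,\cdot)$ the associated real bilinear form. We first treat the low frequencies.

**Lemma 5.1.** *Given $\zeta$ and $K$, there are $\mu>0$ and a time dependent real linear map $f\mapsto\tilde Y$, with $\|\tilde Y-Y\|\le Ct^{-1/2}\|f\|$, such that every solution of $Lf=0$ satisfies*
$$t\partial_tQ(\tilde Y)\ge-C_0K^{-1}Q(\tilde Y)-Ct^{-1/4}\|f\|^2. \tag{5.2}$$
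*The constant $C_0$ is independent of $\zeta$ and $K$.*

**Proof.** Let $\varphi=(\varphi_j)$ be independent of $t$, with $\|\varphi\|=1$. The amplitudes $z_j=e^{-i\Theta_j\log t}\zeta_jS\varphi_j$ have scale $t^{1/2}$. So do their products with two factors $A_l$ or $\bar A_l$. By Lemma 4.1 there is a function
$$\Phi=\sum_jJ_jz_j+O_{L^2}(t^{-1/2}),$$
real linear in $\varphi$, such that
$$tL\Phi=\sum_jJ_j\Big(it\partial_tz_j-d_jXz_j-\Theta_jz_j-2A_j\sum_lc_{jl}\mathrm{Re}(\bar A_lz_l)\Big)+O_{L^2}(t^{-1/2}).$$
We have $t\partial_tS=\mu XS$. Commuting $X$ with $e^{-i\Theta_j\log t}\zeta_j$ costs $O(t^{-1/2}\log t)$ on $S\varphi_j$. Hence
$$tL\Phi=\sum_jJ_j\,e^{-i\Theta_j\log t}\zeta_j\big(i\mu XS\varphi-dXS\varphi-MS\varphi\big)_j+O_{L^2}(t^{-1/4}). \tag{5.3}$$

Define $\tilde Y$ by $\mathrm{Im}\langle\varphi,\tilde Y\rangle=\mathrm{Im}\langle\Phi,f\rangle$ for all $\varphi$. Then $\tilde Y-Y$ satisfies the stated bound. The operator $i\partial_t-L$ is symmetric for $\mathrm{Re}\langle\cdot,\cdot\rangle$, so that $Lf=0$ implies
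$$\partial_t\,\mathrm{Im}\langle\Phi,f\rangle=\mathrm{Re}\langle L\Phi,f\rangle.$$
The operator $M$ is symmetric for the same product, since $c_{jl}=c_{lj}$. The operators $S$ and $XS$ are convolutions with real Schwartz kernels at scale $t^{-1/2}$, so their commutators with Lipschitz functions are $O(t^{-1/2})$. From (5.3) we therefore obtain
$$t\partial_t\tilde Y=\mu XY-idXY-iMY+O_{L^2}(t^{-1/4}\|f\|). \tag{5.4}$$

Put $Y'=t^{-1/2}\partial_vY$. The norms of $Y$, $Y'$ and $XY$ are $O(\|f\|)$. Integrating by parts, we find
$$Q(Y,XY)\ge\|Y'\|^2-Ct^{-1/2}\|f\|^2,$$
$$|Q(Y,idXY)|\le C_1K^2\|Y'\|^2+Ct^{-1/2}\|f\|^2,$$
with $C_1$ independent of $\mu$. Since $\Pi(iM)=0$ and $\|MY\|\le C_0\|\Pi Y\|$, with $C_0$ depending only on the $a_j$ and the $c_{jl}$, we also have
$$2|Q(Y,iMY)|\le2C_0\|Y\|\,\|\Pi Y\|\le C_0K^{-1}Q(Y).$$
Take $\mu=C_1K^2$. Then (5.2) follows from (5.4). ∎

We next show that the growth of the $L^2$ norm is controlled by the low frequencies of $B$.

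**Lemma 5.2.** *Let $\theta\in C_c^\infty(\mathbb R\setminus Z)$, let $\zeta=1$ near the support of $\theta$, and put $m=\theta(x/t)\lambda u_a^2$. For every $\delta>0$ there are $C_\delta$ and $T_\delta$ with the following property. If $T\ge T_\delta$, $T\le t_1\le t_2\le2T$ and $f(t)=e^{-itH}g$, then*
$$\Big|\int_{t_1}^{t_2}\!\!\int m\bar f^{\,2}\,dx\,dt\Big|\le\delta\|g\|^2+C_\delta\|g\|\,\big\|(1+X)^{-1/2}B\big\|_{t=t_1}. \tag{5.5}$$

**Proof.** *Step 1. High energies.* We have $|m|+|\partial_tm|\le C/t$. Let $f_1,f_2$ be free solutions, with $f_1$ spectrally supported in $(\Lambda,\infty)$, and put
$$n(t)=\int_0^\infty\!\!\int m\,\overline{(e^{-sH}f_1)(e^{-sH}f_2)}\,dx\,ds.$$
On $e^{-sH}f_i$ we have $\partial_t=i\partial_s$. Therefore $n$ and $\partial_tn-i\int m\overline{f_1f_2}\,dx$ are both $O(t^{-1}\Lambda^{-1}\|f_1\|\|f_2\|)$. It follows that the part of $f$ with energy above $\Lambda$ contributes at most $C\Lambda^{-1}\|g\|^2$ to (5.5). We fix $\Lambda$ so that this is less than $\delta\|g\|^2/2$ and so that $\Lambda$ exceeds the energies of the branches in $\mathcal J$.

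*Step 2. Reduction to a kernel.* Cover $\Sigma\cap\{E\le\Lambda\}$ by finitely many analytic arcs and use a smooth partition of unity. The remaining part of $f$ is then a finite sum of integrals $\int e^{i(kx-tE(k))}\chi(k,x)\hat g(k)\,dk$, with $\|\hat g\|\le C\|g\|$.

Expand $u_a^2$ and put $x=tv$. We obtain finitely many bilinear forms in the conjugates of two such coefficients $\hat g(k)$ and $\hat g(\tilde k)$, with kernels
$$\int_{t_1}^{t_2}\!\!\int e^{it(\phi(v)-v(k+\tilde k)+E(k)+\tilde E(\tilde k))}\,b(t,v)\,F(v,k,\tilde k,tv)\,dv\,dt.$$
Here $\phi=\phi_j+\phi_l$, and $b$ is the restriction of $\theta A_jA_l$ to a component of $\mathbb R\setminus Z$. The function $F$ is periodic in its last variable, and smooth in the others with values in $L^\infty(\mathbb T)$. On the component under consideration, $\kappa=k_j+k_l$ has $\kappa'\ne0$, since (R3) does not hold.

Expand $F$ in a Fourier series in its last variable. The series converges in $L^2(\mathbb T)$ together with its $v$ derivatives, and may be integrated term by term. For the modes $e^{2\pi iny}$ with $|n|$ large, two integrations by parts bound the $v$ integral by $Ct^{-2}n^{-2}\log^2t$.

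For each of the remaining modes, we apply stationary phase in $v$ ([13], Theorems 7.7.1 and 7.7.5). The critical point $v_c$ is given by $\kappa(v_c)=k+\tilde k-2\pi n$, and the remainder is $O(t^{-3/2}\log^4t)$, uniformly in $k,\tilde k$.

Thus, up to kernels that are $O(T^{-1/2}\log^4T)$ on a bounded set, we are left with finitely many kernels
$$\mathcal K(k,\tilde k)=\int_{t_1}^{t_2}t^{-1/2}e^{it\Psi}\,\beta(t,k,\tilde k)\,dt,\qquad\Psi=E(k)+\tilde E(\tilde k)-(E_j+E_l)(v_c).$$
The amplitude $\beta$ vanishes unless $v_c\in\mathrm{supp}\,\theta$, and
$$|\beta|+t|\partial_t\beta|\le C,\qquad|\nabla_{k,\tilde k}\beta|\le C\log t.$$
Integrating by parts in $t$, and using (2.3), we find
$$|\mathcal K|\le\frac{CT^{1/2}}{1+T|\Psi|},\qquad\partial_k\Psi=\dot E(k)-v_c,\qquad\partial_{\tilde k}\Psi=\dot{\tilde E}(\tilde k)-v_c. \tag{5.6}$$
By a further partition of unity, it suffices to estimate $\mathcal K$ near each point $(k_0,\tilde k_0)$ at which $v_c\in\mathrm{supp}\,\theta$. If $\Psi\ne0$ at that point, the kernel is $O(T^{-1/2})$. Two cases remain.

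*Step 3. The case $\Psi=0$, $\nabla\Psi\ne0$.* Say $\partial_k\Psi\neq0$. Then
$$\sup_{\tilde k}\int|\mathcal K|\,dk\le CT^{-1/2}\log T.$$
The analytic function $\Psi(k_0,\cdot)$ does not vanish identically. Otherwise (5.6) would show that $(\tilde k,\tilde E(\tilde k))$ describes part of a branch $\tilde n$ with velocity $v_c$. Then $E_j+E_l-E_{\tilde n}$ would be constant on an interval, contrary to Proposition 3.1.

Hence $\partial_{\tilde k}^{\,p}\Psi\ne0$ near the point, for some $p\ge1$. The sets $\{\tilde k:|\Psi|\le s\}$ then have measure $O(s^{1/p})$, uniformly in $k$. Taking $s=T^{-1/2}$ gives
$$\sup_k\int|\mathcal K|\,d\tilde k\le CT^{1/2-1/(2p)}.$$
By Schur's test, the operator norm of the localized kernel tends to zero as $T\to\infty$.

*Step 4. The case $\Psi=0$, $\nabla\Psi=0$.* The two points $(k_0,E(k_0))$ and $(\tilde k_0,\tilde E(\tilde k_0))$ have velocity $v_c$, and their sum is $p_j(v_c)+p_l(v_c)$. Since (R2) does not hold, they are $p_j(v_c)$ and $p_l(v_c)$, say in this order.

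Use the velocities $v_1,v_2$ on these two branches as variables. The two coefficients become smooth multiples of $G_j^*g$ and $G_l^*g$. The function $\Psi$ and its gradient vanish on the diagonal $v_1=v_2$, and there
$$\partial_k^2\Psi=\frac1{k_j'}-\frac1{k_j'+k_l'}\ne0.$$
Hence, near the point,
$$|\Psi|\ge c|v_1-v_2|^2,\qquad|\nabla\Psi|\le C|v_1-v_2|.$$

Cut $\mathcal K$ off smoothly to the strip $|v_1-v_2|\le RT^{-1/2}$, and call the result $\mathcal K_R$. By (5.6) and Schur's test, $\mathcal K-\mathcal K_R$ has operator norm at most $C/R$. In the strip,
$$|\mathcal K_R|\le CT^{1/2},\qquad|\partial_{v_2}\mathcal K_R|\le C_RT.$$
The contribution of $\mathcal K_R$ therefore has modulus $|\langle\varphi,G_l^*g\rangle|$, where $\varphi$ results from the integration over $v_1$ and satisfies
$$\|\varphi\|+T^{-1/2}\|\varphi\|_{H^1}\le C_R\|g\|.$$
If the localization is fine enough, $\varphi$ is supported in a fixed compact set near which $\zeta_l=1$. By Lemma 4.2(2), at time $t_1$,
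$$\langle\varphi,G_l^*g\rangle=\langle e^{-it_1H}G_l\varphi,f(t_1)\rangle=\langle e^{i\Theta_l\log t_1}\psi,B_l\rangle+O(C_RT^{-1/2}\|g\|^2).$$
The same lemma gives $\|(1+X)^{1/2}e^{i\Theta_l\log t_1}\psi\|\le C_R\|g\|$. Choosing first $R$ and then $T$ large, we obtain (5.5). ∎

**Proof of Proposition 5.1.** Let $0<\varepsilon<1$. In this proof, $C$ is independent of $\varepsilon$. Since the $a_j$ tend to zero at $Z$, we can choose $\theta\in C_c^\infty(\mathbb R\setminus Z)$ such that
$$|(1-\theta(x/t))\lambda u_a^2|\le\varepsilon/t.$$
Choose $\zeta$ as in Lemma 5.2, take $K=1/\varepsilon$, and take $\mu$ from Lemma 5.1.

Let $Lf=0$ and put $n_0=\|f(2T)\|$. On $[T,2T]$ we have $\|f\|\le Cn_0$ and
$$\partial_t\|f\|^2=2\,\mathrm{Im}\int\lambda u_a^2\bar f^{\,2}\,dx.$$
Divide $[T,2T]$ into $n$ equal intervals, with $1/\varepsilon\le n\le2/\varepsilon$. On each of them, $f$ differs by at most $C\varepsilon n_0$ from the free solution with the same value at the left end point. Applying Lemma 5.2 to these free solutions, with $\delta=\varepsilon^2$, we obtain for large $T$
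$$\|f(T)\|^2\le(1+C\varepsilon)n_0^2+C_\varepsilon n_0\sup_{[T,2T]}\|(1+X)^{-1/2}B\|.$$
For any $\eta>0$, the spectral theorem gives
$$\|(1+X)^{-1/2}B\|\le\eta\|B\|+C_{\eta,\mu}\|SB\|.$$
Taking $\eta$ small, and then $T$ large, we deduce
$$\|f(T)\|^2\le(1+C\varepsilon)n_0^2+D_\varepsilon\sup_{[T,2T]}Q(\tilde Y) \tag{5.7}$$
for some constant $D_\varepsilon$. On the other hand, integrating (5.2) backwards gives
$$\sup_{[T,2T]}Q(\tilde Y)\le2^{C_0\varepsilon}Q(\tilde Y(2T))+C_\varepsilon T^{-1/4}n_0^2. \tag{5.8}$$

Put $\mathcal E=\|f\|^2+\varepsilon^{-1}D_\varepsilon Q(\tilde Y)$, so that $\|f\|^2\le\mathcal E\le C_\varepsilon\|f\|^2$. By (5.7) and (5.8),
$$\mathcal E(T)\le(1+C\varepsilon)\,\mathcal E(2T)\qquad\text{for }T\ge T_\varepsilon.$$
Choose $\varepsilon$ such that $1+C\varepsilon\le2^{2\nu}$ and iterate over dyadic intervals. The interval $[3,T_\varepsilon]$ only affects the constant. ∎

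## 6. Wave operators and asymptotics for u

We now solve the nonlinear Cauchy problem at infinity. Put
$$\|f\|_t=\sup_{t\le s\le t+1}\|f(s)\|+\|f\|_{L^4([t,t+1],L^\infty)}.$$
Let $\mathcal D$ be the set of states $u_+=\sum_{j\in\mathcal J}G_ja_j$ satisfying (2.7), as $\mathcal J$ ranges over all finite sets of branches.

**Proposition 6.1.** *Let $V$ and $\lambda$ be real, bounded and of period 1. Let $u_+\in\mathcal D$, and define $u_a$ and $\Theta_j$ by (2.6).*

*(1) Equation (1.1) has a global solution $u$ such that, for $t\ge3$,*
$$\|u-u_a\|_t\le Ct^{-1}\log^2t, \tag{6.1}$$
$$\Big\|e^{itH}u(t)-\sum_jG_j\big(e^{-i\Theta_j\log t}a_j\big)\Big\|\le Ct^{-1}\log^4t. \tag{6.2}$$

*(2) It is the only solution such that $\|u(t)-u_a(t)\|=O(t^{-\alpha})$ for some $\alpha>1/2$.*

*(3) The set $\mathcal D$ is dense in $L^2$, and is invariant under multiplication by constants and under $e^{-isH}$. The modified wave operator $\Omega:u_+\mapsto u(0)$ is injective on $\mathcal D$, preserves the $L^2$ norm, and satisfies $\Omega(e^{-isH}u_+)=u(s)$.*

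**Proof.** *Part (1).* Apply Lemma 4.1 with $N=\log t$. Since $it\partial_tA_j=\Theta_jA_j$,
$$(i\partial_t-H)u_a-\lambda|u_a|^2u_a\sim-t^{-1}\sum_jJ_j(d_jXA_j),$$
and the right side is $O(t^{-2}\log^2t)$ in $L^2$. Using $|u_a|^2\le C/t$, we can therefore write
$$(i\partial_t-H)u_a-\lambda|u_a|^2u_a=Lw+r,\qquad\|w\|_t\le Ct^{-1}\log t,\qquad\|r\|\le Ct^{-2}\log^2t.$$
For $f=u-u_a$, equation (1.1) becomes
$$L(f+w)=\lambda\mathcal N(f)-r,\qquad\mathcal N(f)=2u_a|f|^2+\bar u_af^2+|f|^2f. \tag{6.3}$$
We solve it in the form
$$f=-w+\mathcal I(\lambda\mathcal N(f)-r),\qquad\mathcal IF(t)=\int_t^\infty W(t,s)\big(iF(s)\big)\,ds. \tag{6.4}$$

The Strichartz estimate for $e^{it\partial_x^2}$, with the bounded coefficients placed in the source, gives
$$\|f\|_t\le C\sup_{t\le s\le t+1}\|f(s)\|+C\|Lf\|_{L^1([t,t+1],L^2)}. \tag{6.5}$$
Together with Proposition 5.1, used with $\nu<\alpha$, this shows for $\alpha>0$ and $n\ge0$ that
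$$\|F\|_{L^1([t,t+1],L^2)}\le t^{-1-\alpha}\log^nt\ \ \text{for all }t\ge T\quad\Longrightarrow\quad\|\mathcal IF\|_t\le Ct^{-\alpha}\log^nt\ \ \text{for all }t\geq T. \tag{6.6}$$
Furthermore, with $\sigma=\|f_1\|_t+\|f_2\|_t$, Hölder's inequality gives
$$\|\mathcal N(f_1)-\mathcal N(f_2)\|_{L^1([t,t+1],L^2)}\le C(t^{-1/2}\sigma+\sigma^2)\|f_1-f_2\|_t. \tag{6.7}$$

Let $1/2<\alpha<1$, and consider the unit ball for the norm $\sup_{t\ge T}t^\alpha\|f\|_t$ among functions continuous with values in $L^2$. By (6.6) and (6.7), the right side of (6.4) has Lipschitz constant $O(T^{1/2-\alpha})$ on that ball. Its value at $f=0$ has norm $O(T^{\alpha-1}\log^2T)$. For large $T$ it is therefore a contraction of the ball. The fixed point gives a solution on $[T,\infty)$, which extends to all times by the $L^2$ theory.

Take $\alpha=3/4$. Then $\mathcal N(f)$ is $O(t^{-2})$ in $L^1([t,t+1],L^2)$, and (6.4) and (6.6) give (6.1). The estimate (6.2) follows from Lemma 4.2(1), because $|A_j(t)|_4\le C\log^4t$.

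*Part (2).* Let $u$ be such a solution. We may assume $\alpha<1$. The $L^2$ theory shows that $\|f\|_t$ is bounded. Hence $\mathcal N(f)$ is $O(t^{-\alpha})$ in $L^1([t,t+1],L^2)$, and (6.3) and (6.5) give $\|f\|_t=O(t^{-\alpha})$.

By Proposition 5.1, $W(t,s)(f+w)(s)\to0$ as $s\to\infty$, so that $f$ satisfies (6.4). After a slight decrease of $\alpha$, both $f$ and the solution of Part (1) lie in the ball above for large $T$. They therefore coincide for large times, and hence for all times.

*Part (3).* Density follows from Proposition 3.2, since $C_c^\infty(I_j\setminus Z)$ is dense in $L^2(I_j)$. The invariance follows from (2.7), from $e^{-isH}G_ja=G_j(e^{-isE_j}a)$, and from the choice of $q$.

The equality of norms follows from (6.2) and the conservation of $\|u\|$. By (6.2), the solution $u$ determines the moduli $|a_j|$, hence the phases $\Theta_j$, and hence the $a_j$. So $\Omega$ is injective.

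Finally, $\log(t+s)-\log t=O(t^{-1})$ for fixed $s$. Thus $u(\cdot+s)$ satisfies (6.2) with $a_j$ replaced by $e^{-isE_j}a_j$, which does not change the $\Theta_j$. Lemma 4.2(1) and Part (2) then give the last identity. ∎

**Remark 6.1.** The phase correction cannot be omitted. If $\lambda>0$ or $\lambda<0$ almost everywhere, then $\Theta_j\ne0$ wherever $a_j\ne0$. By (6.2), $e^{itH}u(t)$ then has no limit in $L^2$ unless $u_+=0$. In the overlap of several branches, the phase of each wave depends on all the waves which travel with the same velocity, whatever their bands.
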